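\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Sublevel Set Estimates Beyond the Box Exponent]{Sublevel Set Estimates Beyond the Box Exponent\\ for Constant Mixed Derivatives}
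\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for arbitrary measurable functions $f$, $g$, and $h$, the subset of the unit cube on which $|xyz-f(x,y)-g(y,z)-h(x,z)|\le\eps$ has measure $O(\eps^{\kappa})$ for every $\kappa<3/11$. The estimate of Carbery, Christ, and Wright gives the exponent $1/4$, which is the best that can be deduced from the absence of large boxes in the sublevel set. Thus, their exponent is not optimal when the mixed derivative is constant. We obtain a corresponding improvement in every dimension $d\ge3$. The proof applies the planar two-ends Furstenberg inequality to differences taken in two coordinate directions.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In 1999, Carbery, Christ, and Wright \cite{CCW} proved that a lower bound on a single partial derivative forces the sublevel sets of a function to be small, regardless of how the other derivatives behave. In particular, if $u$ is smooth and $\partial_1\cdots\partial_d u\ge1$ on $[0,1]^d$, then
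\begin{equation}
\label{eq:ccw}
\bigl|\{x\in[0,1]^d : |u(x)|\le\eps\}\bigr|\le C_{d,\kappa}\,\eps^{\kappa}
\qquad\text{for every }\kappa<2^{1-d}.
\end{equation}
The reason is that the alternating sum of $u$ over the $2^d$ vertices of an axis-parallel box is at least the volume of the box. Hence, the sublevel set cannot contain all the vertices of a box of volume greater than $2^d\eps$, and \eqref{eq:ccw} follows by repeated use of the Cauchy--Schwarz inequality. We will call $2^{1-d}$ the \emph{box exponent}.

The function $(x_1+\dots+x_d-d/2)^d/d!$ shows that no exponent greater than $1/d$ is possible. For $d=2$, this matches the box exponent. For $d\ge3$, there is a gap. To our knowledge, it has remained open whether the box exponent can be improved, even in the model case $\partial_1\cdots\partial_d u\equiv1$. In that case, $u$ is the sum of $x_1\cdots x_d$ and of $d$ uncontrolled functions, each of which omits one variable.

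We will settle the model case of this question in all dimensions $d\ge3$. The central result is the following.

\begin{theorem}
\label{thm:three}
For every $\kappa\in(0,3/11)$, there exists $C_\kappa>0$ such that, for all measurable functions $f,g,h\colon[0,1]^2\to\bR$ and all $\eps>0$,
\begin{equation*}
\bigl|\{(x,y,z)\in[0,1]^3 : |xyz-f(x,y)-g(y,z)-h(x,z)|\le\eps\}\bigr|\le C_\kappa\,\eps^{\kappa}.
\end{equation*}
\end{theorem}

In Theorem~\ref{thm:general}, we will extend this estimate to every multiindex with at least three entries equal to one. In particular, if $\partial_1\cdots\partial_d u\equiv1$ and $d\ge3$, then the inequality in \eqref{eq:ccw} holds for every $\kappa<\frac{12}{11}\,2^{1-d}$.

Theorem~\ref{thm:three} cannot be proved by a more careful count of boxes. There are sets of measure $\eps^{1/4}$ that span no box of volume greater than $\eps$ (see Example~\ref{ex:singer}). The additional information that we use comes from incidence geometry. Subtracting the values of the function at $(x,y,z)$ and $(x',y,z)$ eliminates $g$ and leaves an approximate incidence relation between points indexed by $z$ and lines indexed by $y$. To this relation we apply the two-ends Furstenberg inequality of Wang and Wu \cite{WW}, which rests on the work of Orponen and Shmerkin \cite{OS} and of Ren and Wang \cite{RW}. This gives a gain unless the values of $z$ that are compatible with $(x,x',y)$ concentrate in a short interval. If they do, then the sublevel set contains many rectangles that are thin in the $z$-direction. We count these by applying the same inequality a second time, with the roles of $x$ and $z$ interchanged.

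Two limitations should be stated plainly. We do not determine the optimal exponent in Theorem~\ref{thm:three}; we only place it in $[3/11,1/3]$. Also, our proof needs the mixed derivative to be constant, and it does not improve \eqref{eq:ccw} under the lower bound $\partial_1\cdots\partial_d u\ge1$ alone.

Let us comment on earlier work. The general problem is surveyed in \cite{CW}, and the discrete box problem in three dimensions was studied by Katz, Krop, and Maggioni \cite{KKM}. Better estimates are known when the complexity of $u$ is bounded, for instance for polynomials of bounded degree \cite{CCW,PSS} and for Pfaffian data \cite{Gressman}. They do not apply to arbitrary $f$, $g$, and $h$. Sublevel sets of a fixed phase perturbed by arbitrary measurable functions of fewer variables were studied, together with the corresponding multilinear oscillatory integrals, by Christ, Li, Tao, and Thiele \cite{CLTT} and by Christ \cite{Christ}.

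In the plane, Chen, Silier, and Zhang \cite{CSZ} recently obtained the optimal exponents for $\partial_x^2\partial_y^2$, $\partial_x^2\partial_y^3$, and $\partial_x^3\partial_y^3$, using only the absence of large Cartesian grids. We take from their paper the idea of passing to a single subset whose sections satisfy a non-concentration condition with exponent $1/2$ in two coordinate directions at once.

The remaining sections are arranged as follows. In Section~\ref{sec:prelim}, we state the two-ends inequality and recall the reduction that accompanies it. Section~\ref{sec:comb} contains three combinatorial lemmas about subsets of the cube. In Section~\ref{sec:main}, we prove a weighted estimate for planar sublevel sets and deduce the main theorems. Section~\ref{sec:limits} discusses the limits of box counting and of our argument.

\section{Preliminaries}
\label{sec:prelim}

We will use one deep result, the planar two-ends Furstenberg inequality \cite[Theorem~2.1]{WW}. It is formulated there for unions of $\rho$-balls in the unit disc. We state it for dyadic squares in a fixed rectangle, which affects only the constants.

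\begin{theorem}[Wang--Wu]
\label{thm:WW}
There is an absolute constant $C_0$ with the following property. For all $0<\eta_2<\eta_1<1$ and $K\ge1$, there exists $c>0$ such that the statement below holds for all $\rho\in\{2^{-1},2^{-2},\dots\}$ and $M>0$.

Let $\cL$ be a family of lines whose slopes lie in $[0,1]$ and are $\rho$-separated. For each $\ell\in\cL$, let $\cQ_\ell$ be a family of at least $M$ dyadic squares of side $\rho$ that are contained in $[0,1]\times[-1,3]$ and meet the closed $\rho$-neighborhood of $\ell$. Suppose that every disc of radius $\rho^{\eta_1}$ meets at most $K\rho^{\eta_2}\,\#\cQ_\ell$ squares of $\cQ_\ell$. Then
\begin{equation*}
\#\bigcup_{\ell\in\cL}\cQ_\ell\ \ge\ c\,\rho^{C_0\eta_1}(M\rho)^{1/2}\sum_{\ell\in\cL}\#\cQ_\ell .
\end{equation*}
\end{theorem}

To arrange the last hypothesis, we will use the standard two-ends reduction, which goes back to Wolff \cite{Wolff}. Put $I=[0,1)$ and fix $\gamma\in(0,1/2)$. This parameter will be chosen small at the very end of the proof.

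\begin{definition}[Core of a set]
Let $N\subseteq I$ be a Borel set with $|N|>0$. The \emph{core} of $N$ is the dyadic interval $J(N)\subseteq I$ that maximizes $|N\cap J|/|J|^{\gamma}$. If there are several maximizers, we take the leftmost of the longest ones. We put $\sigma(N)=|J(N)|$. If $|N|=0$, we put $\sigma(N)=0$.
\end{definition}

The maximum is attained, since the quotient equals $|N|$ for $J=I$ and never exceeds $|J|^{1-\gamma}$.

\begin{lemma}
\label{lem:core}
Let $N\subseteq I$ be a Borel set with $|N|>0$, and let $J=J(N)$. Then:
\begin{enumerate}[label=(\alph*)]
\item\label{core:a} $\sigma(N)\ge|N|^2$;
\item\label{core:b} $|N\cap J|\ge|N|^{1+2\gamma}$;
\item\label{core:c} $|N\cap J'|\le(|J'|/|J|)^{\gamma}\,|N\cap J|$ for every dyadic interval $J'\subseteq J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparing $J$ with $I$, we get $|J|\ge|N\cap J|\ge|J|^{\gamma}|N|$. Hence, $|J|\ge|N|^{1/(1-\gamma)}\ge|N|^2$, which gives \ref{core:a} and then \ref{core:b}. Comparing $J$ with $J'$ gives \ref{core:c}.
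\end{proof}

\subsection{Conventions and Notation}
\begin{itemize}
\item Dyadic intervals and squares are half-open. Dyadic intervals are always contained in $I$.
\item We write $|\cdot|$ for the Lebesgue measure of the appropriate dimension and $\#$ for cardinality.
\item Changing $f$, $g$, or $h$ on a null set changes the sublevel set only by a null set. We therefore assume that all functions and sets are Borel. As there are countably many dyadic intervals, the core of a section of a Borel set depends measurably on the parameters.
\item The letter $C$ denotes an absolute constant, and $C_\gamma$, $c_\gamma$ denote positive constants that depend only on $\gamma$. They may change from line to line.
\item For $F\subseteq I^2$, we write $F_y=\{t:(t,y)\in F\}$. For $G\subseteq I^3$, we write
\begin{equation*}
G_{x,y}=\{z:(x,y,z)\in G\},\qquad G^{y,z}=\{x:(x,y,z)\in G\},\qquad G^*=\{(z,y,x):(x,y,z)\in G\}.
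\end{equation*}
\end{itemize}

\section{Combinatorial Lemmas}
\label{sec:comb}

The results of this section concern arbitrary subsets of the cube and do not involve the function $xyz$.

\begin{definition}[Thin and saturated sets]
Let $G\subseteq I^3$ and $A>0$. We will say that $G$ is \emph{$A$-thin} if, for all $x,y,z\in I$ and every dyadic interval $J$,
\begin{equation*}
|G_{x,y}\cap J|\le A|J|^{1/2}\qquad\text{and}\qquad|G^{y,z}\cap J|\le A|J|^{1/2}.
\end{equation*}
We will say that $G$ is \emph{$A$-saturated} if there exists $r\in\{1,2^{-1},2^{-2},\dots\}$ such that, for all $x,y\in I$ and every dyadic interval $J$ of length $r$, the set $G_{x,y}\cap J$ is either empty or has measure greater than $\frac12Ar^{1/2}$.
\end{definition}

If $G$ is $A$-thin, then so are $G^*$ and all subsets of $G$. Moreover, taking $J=I$ shows that $|G|\le A$.

\begin{lemma}
\label{lem:decomposition}
Let $E\subseteq I^3$ and $n\in\bN$. Then $E$ is the union of a set of measure at most $2^{-n}$ and of at most $4n^2$ sets $G$ with the following property: for some $A\in[2^{1-n},1]$, the set $G$ is $A$-thin and one of the sets $G$, $G^*$ is $A$-saturated.
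\end{lemma}

\begin{proof}
We will construct sets $E=E_0\supseteq E_1\supseteq\dots\supseteq E_n$ such that $E_j$ is $2^{-j}$-thin. The set $E_0$ is $1$-thin, since $|J|\le|J|^{1/2}$.

Suppose that $E_j$ has been constructed for some $j<n$, and put $A=2^{-j}$. Call a dyadic interval $J$ \emph{heavy} for $(x,y)$ if
\begin{equation*}
|(E_j)_{x,y}\cap J|>\tfrac12A|J|^{1/2}.
\end{equation*}
A heavy interval has length greater than $A^2/4$, so there are at most $2j+2$ possible lengths. For each of these lengths $r$, let $G_r$ be the set of all $(x,y,z)\in E_j$ such that $z$ lies in an interval of length $r$ that is maximal among the intervals heavy for $(x,y)$. Then $G_r$ is $A$-thin and $A$-saturated.

Let $E_j'=E_j\setminus\bigcup_rG_r$. If $J$ is heavy for $(x,y)$, then $(E_j')_{x,y}\cap J=\emptyset$. Therefore, $|(E'_j)_{x,y}\cap J|\le\frac12A|J|^{1/2}$ for all $x$, $y$, and $J$. Now apply the same procedure to $E_j'$, with the roles of $x$ and $z$ interchanged. It removes at most $2j+2$ further $A$-thin sets $G$, for each of which $G^*$ is $A$-saturated. The remaining set $E_{j+1}$ is $(A/2)$-thin.

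Altogether, we remove at most $\sum_{j=0}^{n-1}(4j+4)\le4n^2$ sets, and $|E_n|\le2^{-n}$.
\end{proof}

\begin{notation}
\label{not:beta}
Given $G\subseteq I^3$, we define four functions on $I^3$ by
\begin{align*}
\beta(x,x',y)&=|G_{x,y}\cap G_{x',y}|, & \sigma(x,x',y)&=\sigma(G_{x,y}\cap G_{x',y}),\\
\beta^*(z,z',y)&=|G^{y,z}\cap G^{y,z'}|, & \sigma^*(z,z',y)&=\sigma(G^{y,z}\cap G^{y,z'}).
\end{align*}
Thus, $\beta^*$ and $\sigma^*$ are the functions $\beta$ and $\sigma$ associated with $G^*$. Unless the variables are indicated, integrals of these functions are taken with respect to the Lebesgue measure on $I^3$.
\end{notation}

The Cauchy--Schwarz inequality always gives $\int\beta\ge|G|^2$. For a saturated set, half of this lower bound survives after we discard the small values of $\beta$.

\begin{lemma}
\label{lem:lower}
If $G\subseteq I^3$ is $A$-saturated, then
\begin{equation*}
\int_{\{\beta\ge A^2/8\}}\beta\ \ge\ \tfrac12|G|^2.
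\end{equation*}
\end{lemma}

\begin{proof}
Let $r$ be as in the definition of a saturated set. Fix $y\in I$ and a dyadic interval $J$ of length $r$, and put
\begin{equation*}
X=\{x:G_{x,y}\cap J\neq\emptyset\},\qquad
m(y,J)=\int_I|G_{x,y}\cap J|\dd x,\qquad
\beta_J(x,x',y)=|G_{x,y}\cap G_{x',y}\cap J|.
\end{equation*}
By saturation, $m(y,J)\ge\frac12Ar^{1/2}|X|$. By Fubini's theorem and the Cauchy--Schwarz inequality,
\begin{equation*}
\iint_{I^2}\beta_J\dd x\dd x'=\int_J|G^{y,z}|^2\dd z\ge\frac{m(y,J)^2}{r}.
\end{equation*}
On the other hand, $\beta_J\le\beta$, and $\beta_J$ vanishes unless $(x,x')\in X^2$. Hence,
\begin{equation*}
\iint_{\{\beta<A^2/8\}}\beta_J\dd x\dd x'\le\frac{A^2|X|^2}{8}\le\frac{m(y,J)^2}{2r}.
\end{equation*}
We subtract the second estimate from the first and sum over the $1/r$ intervals $J$. This gives
\begin{equation*}
\iint_{\{\beta\ge A^2/8\}}\beta\dd x\dd x'\ge\frac1{2r}\sum_Jm(y,J)^2\ge\frac12\Bigl(\sum_Jm(y,J)\Bigr)^2.
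\end{equation*}
Since $\int_I\sum_Jm(y,J)\dd y=|G|$, the claim follows by integrating in $y$ and using the Cauchy--Schwarz inequality once more.
\end{proof}

The next lemma converts concentration in the $z$-direction into information about pairs of nearby points $z$, $z'$.

\begin{lemma}
\label{lem:near}
For all $G\subseteq I^3$ and $\eps,\tau>0$,
\begin{equation*}
\int_{\{\beta\ge\eps,\ \sigma\le\tau\}}\beta^2\ \le\ \eps^{-4\gamma}\,(2\tau)^{1/5}\Bigl(\int(\beta^*)^{5/2}\Bigr)^{4/5}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $R$ be the set of all $(x,x',y,z,z')\in I^5$ such that $\{x,x'\}\times\{y\}\times\{z,z'\}\subseteq G$ and $|z-z'|\le\tau$. We will estimate $|R|$ in two ways.

Fix $(x,x',y)$ with $\beta\ge\eps$ and $\sigma\le\tau$, and put $N=G_{x,y}\cap G_{x',y}$. Any $z,z'\in N\cap J(N)$ complete $(x,x',y)$ to an element of $R$. Moreover, $|N\cap J(N)|\ge\eps^{2\gamma}\beta$ by Lemma~\ref{lem:core}\ref{core:b}. Therefore,
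\begin{equation*}
|R|\ge\eps^{4\gamma}\int_{\{\beta\ge\eps,\ \sigma\le\tau\}}\beta^2.
\end{equation*}
If we instead integrate in $x$ and $x'$ first, H\"older's inequality gives
\begin{equation*}
|R|=\int_{\{|z-z'|\le\tau\}}(\beta^*)^2\le(2\tau)^{1/5}\Bigl(\int(\beta^*)^{5/2}\Bigr)^{4/5}.\qedhere
\end{equation*}
\end{proof}

\section{The Main Results}
\label{sec:main}

\subsection{A weighted estimate in the plane}

We will say that $F\subseteq I^2$ is a \emph{$\delta$-incidence set} if there are Borel functions $a,b\colon I\to\bR$ such that
\begin{equation*}
|ty-a(t)-b(y)|\le\delta\qquad\text{for all }(t,y)\in F.
\end{equation*}
In other words, the point $(t,a(t))$ lies within vertical distance $\delta$ of the line
\begin{equation*}
\ell_y=\{(s,sy-b(y)):s\in\bR\}.
\end{equation*}
We first treat sets whose sections are not concentrated. Since $a$ is arbitrary, its graph may give very different masses to different squares, so some pigeonholing is needed before Theorem~\ref{thm:WW} applies.

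\begin{lemma}
\label{lem:local}
Let $\rho>0$, $\lambda\in(0,1]$, and $Y\subseteq I$. Let $F$ be a $\rho$-incidence set such that, for every $y\in Y$ and every dyadic interval $J$,
\begin{equation}
\label{eq:local-hyp}
\lambda\le|F_y|\le2\lambda\qquad\text{and}\qquad|F_y\cap J|\le|J|^{\gamma}|F_y|.
\end{equation}
Then $|Y|\,\lambda^{3/2}\le C_\gamma\,\rho\,\max\{1,\rho^{-(C_0+1)\gamma}\}$.
\end{lemma}

\begin{proof}
If $\rho\ge\lambda^{3/2}/2$, the claim follows from $|Y|\le1$. Otherwise, after increasing $\rho$ by a factor of less than $2$, we may assume that $\rho$ is a negative power of $2$ and that $\rho<\lambda$.

Let $Y_0$ be a maximal $\rho$-separated subset of $Y$, so that $\#Y_0\ge|Y|/(2\rho)$. For a dyadic square $Q\subseteq\bR^2$ of side $\rho$ and for $y\in Y_0$, put
\begin{equation*}
\mu(Q)=|\{t\in I:(t,a(t))\in Q\}|,\qquad\mu_y(Q)=|\{t\in F_y:(t,a(t))\in Q\}|.
\end{equation*}
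Then $\mu_y(Q)\le\mu(Q)\le\rho$ and $\sum_Q\mu(Q)=1$.

Fix $y\in Y_0$. As $t$ ranges over the part of $F_y$ that lies in one dyadic interval of length $\rho$, the value $a(t)$ stays in an interval of length $3\rho$. Hence, at most $4/\rho$ squares satisfy $\mu_y(Q)>0$, and those with $\mu_y(Q)<\lambda\rho/8$ have total $\mu_y$-mass at most $\lambda/2$. The values of $\mu_y$ on the remaining squares lie in $[\lambda\rho/8,\rho]$. This range is covered by $\Lambda\le C\log(2/\rho)$ intervals $[w,2w)$, where $w\le\rho$ is a power of $2$.

We apply the pigeonhole principle, first for each $y$ and then over $Y_0$. We obtain one value $w\le\rho$ and a set $Y_1\subseteq Y_0$ with $\#Y_1\ge|Y|/(2\rho\Lambda)$ such that, for every $y\in Y_1$, the family
\begin{equation*}
\cQ_y=\{Q:w\le\mu_y(Q)<2w\}
\end{equation*}
has total $\mu_y$-mass at least $\lambda/(2\Lambda)$. In particular,
\begin{equation*}
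\#\cQ_y\ge M,\qquad\text{where }M=\frac{\lambda}{4\Lambda w}.
\end{equation*}

Next, we verify the two-ends condition. The squares that meet a given disc of radius $\rho^\gamma$ project into an interval of length $4\rho^{\gamma}$. The part of this interval that lies in $I$ is covered by two dyadic intervals of length at most $8\rho^\gamma$. By \eqref{eq:local-hyp}, these squares have total $\mu_y$-mass at most $32\rho^{\gamma^2}\lambda$. The number of them that belong to $\cQ_y$ is therefore at most
\begin{equation*}
\frac{32\rho^{\gamma^2}\lambda}{w}=128\,\Lambda\rho^{\gamma^2}M\le C_\gamma\,\rho^{\gamma^2/2}\,\#\cQ_y.
\end{equation*}

The lines $\ell_y$, $y\in Y_1$, have $\rho$-separated slopes in $[0,1]$, and every square of $\cQ_y$ meets the closed $\rho$-neighborhood of $\ell_y$. Group these lines according to the integer $k$ for which $-b(y)\in[k,k+1)$. The squares belonging to the $k$th group lie in $[0,1]\times[k-1,k+3]$, so each square occurs in at most four groups. After a vertical translation, Theorem~\ref{thm:WW} applies to each group with $\eta_1=\gamma$ and $\eta_2=\gamma^2/2$. Summing over the groups, we get
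\begin{equation*}
\#\bigcup_{y\in Y_1}\cQ_y\ \ge\ c_\gamma\,\rho^{C_0\gamma}(M\rho)^{1/2}M\,\frac{|Y|}{\rho\Lambda}.
\end{equation*}
Every square in the union satisfies $\mu(Q)\ge w$, so the left-hand side is at most $1/w$. Substituting the value of $M$ and using $w\le\rho$, we conclude that
\begin{equation*}
|Y|\,\lambda^{3/2}\le C_\gamma\,\Lambda^{5/2}\rho^{-C_0\gamma}\rho^{1/2}w^{1/2}\le C_\gamma\,\rho^{1-(C_0+1)\gamma}.\qedhere
\end{equation*}
\end{proof}

We now remove the hypothesis on the sections. In exchange, the length of the core enters the estimate as a weight.

\begin{proposition}
\label{prop:planar}
Let $\delta\in(0,1]$ and let $F$ be a $\delta$-incidence set. Then
\begin{equation*}
\int_I|F_y|^{3/2}\,\sigma(F_y)^{1/2}\dd y\le C_\gamma\,\delta^{1-(C_0+5)\gamma}.
\end{equation*}
\end{proposition}

\begin{proof}
The values of $y$ with $|F_y|<\delta$ contribute at most $\delta^{3/2}$. For every other $y$, Lemma~\ref{lem:core} gives
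\begin{equation}
\label{eq:core-mass}
\sigma(F_y)\ge\delta^2\qquad\text{and}\qquad|F_y\cap J(F_y)|\ge\delta^{2\gamma}|F_y|\ge\delta^2.
\end{equation}
We divide these values of $y$ into at most $C\log^2(2/\delta)$ classes according to the powers of two $s,\lambda\le1$ for which
\begin{equation*}
\sigma(F_y)=s\qquad\text{and}\qquad\lambda s\le|F_y\cap J(F_y)|<2\lambda s.
\end{equation*}

Fix a class. For a dyadic interval $J=[t_J,t_J+s)$, let $Y_J$ consist of those $y$ in the class for which $J(F_y)=J$, and put
\begin{equation*}
F'=\{(t,y)\in I\times Y_J:(t_J+st,y)\in F\}.
\end{equation*}
For $(t,y)\in F'$, we have
\begin{equation*}
\Bigl|ty-\frac{a(t_J+st)}{s}-\frac{b(y)-t_Jy}{s}\Bigr|\le\frac{\delta}{s},
\end{equation*}
so $F'$ is a $(\delta/s)$-incidence set. By Lemma~\ref{lem:core}\ref{core:c}, its sections satisfy \eqref{eq:local-hyp} for $y\in Y_J$. Since $\delta/s\ge\delta$, Lemma~\ref{lem:local} yields
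\begin{equation*}
|Y_J|\,\lambda^{3/2}\le C_\gamma\,\delta^{1-(C_0+1)\gamma}s^{-1}.
\end{equation*}
By \eqref{eq:core-mass}, we have $|F_y|\le2\delta^{-2\gamma}\lambda s$ throughout the class, so the integrand is at most $C\delta^{-3\gamma}\lambda^{3/2}s^2$ there. As there are $1/s$ intervals $J$, the class contributes at most $C_\gamma\delta^{1-(C_0+4)\gamma}$. Summing over the classes completes the proof.
\end{proof}

\subsection{Three variables}

Throughout this subsection, we fix $f$, $g$, $h$, and $\eps\in(0,1/16]$, and we put
\begin{equation*}
E=\{(x,y,z)\in I^3:|xyz-f(x,y)-g(y,z)-h(x,z)|\le\eps\}.
\end{equation*}
The set $E^*$ has the same form, with other functions in place of $f$, $g$, and $h$. Thus, everything that we prove for subsets of $E$ also holds for subsets of $E^*$. We will write $X\lessapprox Y$ if $X\le C_\gamma\eps^{-C\gamma}Y$, where $C$ is an absolute constant.

\begin{lemma}
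\label{lem:moments}
Let $G\subseteq E$. Then the functions from Notation~\ref{not:beta} satisfy
\begin{equation}
\label{eq:first}
\int\beta^{3/2}\sigma^{1/2}\lessapprox\eps.
\end{equation}
If, in addition, $G$ is $A$-thin, then
\begin{equation}
\label{eq:second}
\int(\beta^*)^{5/2}\lessapprox A\eps.
\end{equation}
\end{lemma}

\begin{proof}
The triples $(x,x',y)$ with $|x-x'|<2\eps$ contribute at most $4\eps$ to the integral in \eqref{eq:first}. Fix $x,x'$ with $|x-x'|\ge2\eps$, and put
\begin{equation*}
F=\{(z,y):z\in G_{x,y}\cap G_{x',y}\},\qquad\delta=\frac{2\eps}{|x-x'|}\in[\eps,1].
\end{equation*}
Let $(z,y)\in F$. Subtracting the expressions that define $E$ at $(x,y,z)$ and at $(x',y,z)$ cancels $g(y,z)$ and gives
\begin{equation*}
\Bigl|zy-\frac{h(x,z)-h(x',z)}{x-x'}-\frac{f(x,y)-f(x',y)}{x-x'}\Bigr|\le\delta.
\end{equation*}
Hence, $F$ is a $\delta$-incidence set, and Proposition~\ref{prop:planar} shows that
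\begin{equation*}
\int_I\beta(x,x',y)^{3/2}\sigma(x,x',y)^{1/2}\dd y\lessapprox\frac{\eps}{|x-x'|}.
\end{equation*}
The integral of the right-hand side over $\{|x-x'|\ge2\eps\}$ is at most $2\eps\log(1/\eps)$. This proves \eqref{eq:first}.

Now suppose that $G$ is $A$-thin. Then $\beta^*\le A$, so the set $\{\beta^*<\eps\}$ contributes at most $A\eps^{3/2}$ to the integral in \eqref{eq:second}. At a point where $\beta^*\ge\eps$, put $N=G^{y,z}\cap G^{y,z'}$. Lemma~\ref{lem:core}\ref{core:b} and thinness give
\begin{equation*}
\eps^{2\gamma}\beta^*\le|N\cap J(N)|\le A(\sigma^*)^{1/2}.
\end{equation*}
Consequently, $(\beta^*)^{5/2}\le\eps^{-2\gamma}A\,(\beta^*)^{3/2}(\sigma^*)^{1/2}$ at such a point. It remains to apply \eqref{eq:first} to $G^*\subseteq E^*$.
\end{proof}

\begin{proposition}
\label{prop:piece}
Let $A\ge4\eps^{1/2}$. If $G\subseteq E$ is $A$-thin and $A$-saturated, then
\begin{equation*}
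|G|^7A^4\lessapprox\eps^3.
\end{equation*}
\end{proposition}

\begin{proof}
Put $\Omega=\{\beta\ge A^2/8\}$ and $\tau=(A\eps)^{2/7}$. By Lemma~\ref{lem:lower},
\begin{equation}
\label{eq:split}
\tfrac12|G|^2\le\int_{\Omega\cap\{\sigma>\tau\}}\beta+\int_{\Omega\cap\{\sigma\le\tau\}}\beta.
\end{equation}

On $\Omega\cap\{\sigma>\tau\}$, we have $\beta\le\sqrt8\,A^{-1}\tau^{-1/2}\beta^{3/2}\sigma^{1/2}$. Thus, by \eqref{eq:first},
\begin{equation*}
\int_{\Omega\cap\{\sigma>\tau\}}\beta\lessapprox A^{-1}\tau^{-1/2}\eps=A^{-8/7}\eps^{6/7}.
\end{equation*}

On $\Omega$, we also have $\beta\ge\eps$ and $\beta\le8A^{-2}\beta^2$. Thus, by Lemma~\ref{lem:near} and \eqref{eq:second},
\begin{equation*}
\int_{\Omega\cap\{\sigma\le\tau\}}\beta
\lessapprox A^{-2}\tau^{1/5}\Bigl(\int(\beta^*)^{5/2}\Bigr)^{4/5}
\lessapprox A^{-2}(A\eps)^{2/35+4/5}=A^{-8/7}\eps^{6/7}.
\end{equation*}

Inserting both estimates into \eqref{eq:split}, we get $|G|^2A^{8/7}\lessapprox\eps^{6/7}$. Raising this to the power $7/2$ gives the claim.
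\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We may assume that $\eps\le1/16$. Let $n\ge1$ be the largest integer such that $2^{-n}\ge2\eps^{1/2}$. By Lemma~\ref{lem:decomposition}, the set $E$ is the union of a set of measure at most $4\eps^{1/2}$ and of at most $C\log^2(1/\eps)$ pieces. Each piece $G$ is $A$-thin for some $A\ge2^{1-n}\ge4\eps^{1/2}$, and one of $G\subseteq E$ and $G^*\subseteq E^*$ is $A$-saturated. Since $|G^*|=|G|\le A$, Proposition~\ref{prop:piece} gives
\begin{equation*}
|G|^{11}\le|G|^7A^4\lessapprox\eps^3.
\end{equation*}
Summing over the pieces, we obtain $|E|\le C_\gamma\,\eps^{3/11-C\gamma}$ with an absolute constant $C$. Finally, we choose $\gamma\in(0,1/2)$ so small that $3/11-C\gamma\ge\kappa$.
\end{proof}

\subsection{More variables and higher orders}

\begin{definition}[Class $\cU_\alpha$]
Let $\alpha=(\alpha_1,\dots,\alpha_d)$ be a multiindex with positive entries. We will denote by $\cU_\alpha$ the family of all functions $u\colon I^d\to\bR$ of the form
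\begin{equation*}
u(x)=x^{\alpha}+\sum_{j=1}^d\sum_{i=0}^{\alpha_j-1}x_j^i\,f_{j,i}(x),
\end{equation*}
where each $f_{j,i}$ is a real Borel function that does not depend on $x_j$.
\end{definition}

Every smooth function $u$ on $[0,1]^d$ with $\partial^\alpha u\equiv\alpha!$ belongs to $\cU_\alpha$. Indeed, let $T_ju$ be the Taylor polynomial of $u$ of degree $\alpha_j-1$ in the variable $x_j$, centered at $x_j=0$. Taylor's formula with the integral remainder gives $\prod_j(\mathrm{id}-T_j)u=x^\alpha$, and expanding the product gives the required representation.

\begin{theorem}
\label{thm:general}
Let $d\ge3$ and let $\alpha=(1,1,1,\alpha_4,\dots,\alpha_d)$ have positive entries. Suppose that
\begin{equation*}
0<\kappa<\kappa_\alpha=\frac3{11}\prod_{j=4}^d\frac1{\alpha_j+1}.
\end{equation*}
Then there exists $C_{\alpha,\kappa}>0$ such that, for all $u\in\cU_\alpha$ and $\eps>0$,
\begin{equation*}
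|\{x\in I^d:|u(x)|\le\eps\}|\le C_{\alpha,\kappa}\,\eps^{\kappa}.
\end{equation*}
In particular, for $\alpha=(1,\dots,1)$, the estimate holds for every $\kappa\in\bigl(0,\frac{12}{11}\,2^{1-d}\bigr)$.
\end{theorem}

\begin{proof}
We add one variable at a time by the divided difference argument of \cite{CCW}. The case $d=3$ is Theorem~\ref{thm:three}. Let $d\ge4$, write $\alpha=(\alpha',k)$, and put $\kappa'=(k+1)\kappa$. Then $\kappa'<\kappa_{\alpha'}<1$.

Fix $u\in\cU_\alpha$. Let $E=\{|u|\le\eps\}$ and $E_t=\{x'\in I^{d-1}:(x',t)\in E\}$. For a tuple $\mathbf t=(t_0,\dots,t_k)$ of distinct points of $I$, define
\begin{equation*}
v_{\mathbf t}(x')=\sum_{i=0}^k\frac{u(x',t_i)}{\prod_{l\ne i}(t_i-t_l)}
\qquad\text{and}\qquad
W(\mathbf t)=\sum_{i=0}^k\prod_{l\neq i}|t_i-t_l|^{-1}.
\end{equation*}
A divided difference of order $k$ annihilates polynomials of degree less than $k$ and takes $t^k$ to $1$. Therefore, $v_{\mathbf t}\in\cU_{\alpha'}$. Also, $|v_{\mathbf t}|\le\eps W(\mathbf t)$ on $E_{t_0}\cap\dots\cap E_{t_k}$. By H\"older's inequality, Fubini's theorem, and the inductive hypothesis,
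\begin{equation*}
|E|^{k+1}\le\int_{I^{k+1}}|E_{t_0}\cap\dots\cap E_{t_k}|\dd\mathbf t\le C_{\alpha',\kappa'}\,\eps^{\kappa'}\int_{I^{k+1}}W(\mathbf t)^{\kappa'}\dd\mathbf t.
\end{equation*}
Since $\kappa'<1$, we have $W(\mathbf t)^{\kappa'}\le\sum_i\prod_{l\ne i}|t_i-t_l|^{-\kappa'}$, so the last integral is at most $(k+1)\bigl(2/(1-\kappa')\bigr)^k$. Taking the $(k+1)$th root finishes the proof.
\end{proof}

\section{The Limits of Box Counting}
\label{sec:limits}

We close by showing that the exponent $1/4$ is the best one that follows from the absence of large boxes. The example uses Singer's difference sets \cite{Singer} in the usual way; see \cite{KKM} for the discrete box problem.

\begin{example}
\label{ex:singer}
Let $q$ be a prime and $n=q^2+q+1$. By Singer's theorem, there exists $S\subseteq\bZ/n\bZ$ with $\#S=q+1$ such that every nonzero residue has exactly one representation as a difference of two elements of $S$. Divide $I^3$ into cubes of side $1/n$, indexed by $(i,j,k)\in(\bZ/n\bZ)^3$. Let $E$ be the union of the cubes for which $i+j+k\in S$. Then $|E|=(q+1)/n\ge n^{-1/2}$.

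Consider an axis-parallel box with all eight vertices in $E$, and let $\{i,i'\}\times\{j,j'\}\times\{k,k'\}$ be the indices of the cubes that contain these vertices. If $i\ne i'$ and $j\ne j'$, then
\begin{equation*}
i-i'=(i+j+k)-(i'+j+k)=(i+j'+k)-(i'+j'+k)
\end{equation*}
are two different representations of a nonzero residue, which is impossible. The same reasoning applies to the other pairs of coordinates. Hence, at least two sides of the box are shorter than $1/n$. For $\eps=n^{-2}$, the set $E$ therefore has measure at least $\eps^{1/4}$, although every box with vertices in $E$ has volume at most $\eps$.
\end{example}

By Theorem~\ref{thm:three}, for large $q$, this set is not contained in $\{|xyz-f-g-h|\le\eps\}$ for any choice of $f$, $g$, and $h$.

\begin{remark}
In the proof of Theorem~\ref{thm:three}, the constancy of the mixed derivative is used only in Lemma~\ref{lem:moments}, where it ensures that the incidence problems involve straight lines. For a fixed smooth phase with a nonvanishing mixed derivative, one obtains transversal families of curves instead. Furstenberg estimates for such families have been developed in \cite{OPY,OWY}, and we expect the argument to carry over, but we do not prove this here. Under the sole assumption $\partial_x\partial_y\partial_zu\ge1$, the resulting curves satisfy no upper bounds on their derivatives, and we do not know whether Proposition~\ref{prop:planar} remains true.
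\end{remark}

\end{document}
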